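\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathscr O}
\newcommand{\cU}{\mathscr U}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\et}{\textit{\'et}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
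\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of purity for the adic tame site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming resolution of singularities, H\"ubner proved that the tame cohomology
of a regular scheme of characteristic~$p$ with coefficients in $\Z/p\Z$ is the
\'etale cohomology of a regular compactification. We derive this from one
computation on the projective line over a valuation ring. The proof applies to
every regular compactification and uses neither resolution of singularities nor
the vanishing theorem of Chatzistamatiou and R\"ulling. It also shows that these
tame cohomology groups are homotopy invariant unconditionally.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

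\'Etale cohomology satisfies purity and homotopy invariance when the order of the
coefficients is invertible. For $\Z/p\Z$ in characteristic~$p$ it satisfies
neither. Already the affine line has infinitely many Artin-Schreier coverings,
which are wild at infinity. H\"ubner \cite{Hub21} excludes such coverings by
passing from an $S$-scheme~$X$ to the tame site of the adic space $\Spa(X,S)$.

Her main result is the following purity theorem (\cite{Hub21}, \S1 and
Corollary~14.5). Suppose that~$S$ is an excellent noetherian $\F_p$-scheme over
which singularities can be resolved, and that~$X$ is a regular, separated
$S$-scheme essentially of finite type. Then~$X$ has a regular
compactification~$\bar X$ over~$S$, and every such compactification satisfies
\begin{equation}\label{main}
 H^i(\bar X_{\et},\Z/p\Z)\cong H^i(\Spa(X,S)_t,\Z/p\Z)\qquad\text{for all } i\ge 0.
\end{equation}

We give a short proof in which resolution of singularities serves only to
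produce~$\bar X$. The isomorphism~(\ref{main}) is proved for every regular
compactification over every noetherian $\F_p$-scheme (Corollary~\ref{purity}).
H\"ubner deduces from~(\ref{main}) that the right hand side is homotopy invariant
and does not change on dense pro-open subschemes. We obtain both properties for all
regular~$X$, whether or not a regular compactification is available
(Corollaries~\ref{purity} and~\ref{homotopy}).

For curves, purity was proved unconditionally in \cite{Hub19}. In higher dimension,
resolution of singularities is also assumed in the later versions of the theorem.
These are due to H\"ubner and Schmidt for the tame site of a scheme
(\cite{HS21}, \S15), to Koubaa for logarithmic de Rham-Witt sheaves \cite{Kou24},
and to Merici, R\"ulling and Saito for the tame site of a pair
(\cite{MRS26a}, \S\S10--11).

Following \cite{Hub21}, we use the Artin-Schreier sequence to replace $\Z/p\Z$ by
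the sheaf~$\cO^+$ on $\cX=\Spa(X,S)$. We then do all computations on the
subspace~$\cX^\eta$ of valuations of the function field, a classical
Riemann-Zariski space. The theorem results from three isomorphisms
\begin{equation}\label{chain}
 H^i(\bar X,\cO_{\bar X})\cong H^i(\cX^\eta,\cO^+)\cong H^i(\cX,\cO^+)
 \cong H^i(\cX_t,\cO^+).
\end{equation}

Call a normal domain \emph{acyclic} if~$\cO^+$ has no higher cohomology on its
Riemann-Zariski space. The first two isomorphisms hold because the stalks
of~$\cO_{\bar X}$ and of~$\cO_{\cX}^+$ are acyclic. In Section~\ref{line} we show by
a maximum principle that $V[z]$ is acyclic for every valuation ring~$V$. The local
rings of a Riemann-Zariski space are valuation rings, so it follows formally that
acyclicity passes from any ring~$R$ to $R[z]$. In Section~\ref{regular} we get from
polynomial rings to the required stalks by \'etale coordinates and a limit. These
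two sections replace the use in \cite{Hub21}, \S10, of resolution of singularities
and of the vanishing theorem of Chatzistamatiou and R\"ulling \cite{CR15}.

The third isomorphism is proved in Section~\ref{tame}. On~$\cX^\eta$, tame descent
is a question about finite extensions of valued fields, and the trace answers it.
Thus we can dispense with the openness of the tame locus, limits of tame topoi,
henselizations of adic spaces, Pr\"ufer Huber pairs, strongly \'etale cohomology and
the explicit description of integral closures (\cite{Hub21}, \S\S4--6 and
\S\S11--13).

No result of \cite{Hub21} is used. Apart from basic facts on valuations, \'etale
morphisms and sheaf cohomology, the proof of~(\ref{main}) quotes Zariski's
connectedness theorem and Popescu's theorem. The latter is not an ingredient of
\cite{Hub21}. It enters in one paragraph and is not needed for varieties over a
perfect field.

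Some of the ideas have precedents. Bartenwerfer \cite{Bar82} and van der Put
\cite{vdP82} proved a vanishing theorem for the sheaf of functions of norm less
than~$r$ on a rigid polydisc, and van der Put's method is to reduce to one variable
by base change. In \cite{MRS26b} this theorem is used to prove a homotopy invariance
statement in tame cohomology over a non-archimedean field without resolving integral
models. Our induction on the number of variables is an algebraic analogue for
valuations of any rank. Over a discrete valuation ring, the main step of
Proposition~\ref{key} is a case of Raynaud's criterion for cohomological flatness
\cite{Ray70}. Finally, the idea of contracting the Amitsur complex in a way that
preserves integrality is taken from \cite{Hub21}, Proposition~13.4.

\section{Background on discretely ringed adic spaces}\label{background}

All rings carry the discrete topology, and regular rings and schemes are understood
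to be noetherian. Cohomology is that of the underlying topological space unless a
site is indicated.

For a ring homomorphism $R\to B$, let $\Spa(B,R)$ be the adic space of valuations
of~$B$ that are bounded by~$1$ on~$R$ (see \cite{Hu93} and \cite{Tem11}, \S3.1). It
is spectral, and the rational subsets $\{|f_1|,\dots,|f_n|\le|g|\ne0\}$ form a basis
of quasi-compact opens. The stalk~$\cO_x$ is the localization of~$B$ at the support
of~$x$, and $\cO_x^+\subseteq\cO_x$ is the preimage of the valuation ring of~$x$. We
abbreviate
\[
 H^q(B,R)=H^q(\Spa(B,R),\cO^+).
\]
The ring $H^0(B,R)$ is the integral closure of the image of~$R$ in~$B$.

For a morphism of schemes $X\to S$ these spaces glue to $\Spa(X,S)$. A point
consists of a point $x\in X$, a valuation ring~$V$ of $k(x)$, and an extension of
$\Spec k(x)\to S$ to $\Spec V$. Taking the image of the closed point of $\Spec V$
defines the \emph{center map} $(\Spa(X,S),\cO^+)\to(S,\cO_S)$.

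A finite separable extension $L|K$ of valued fields is \emph{tame} if the degree
$[L^{\sh}:K^{\sh}]$ of the strict henselizations is invertible in the valuation
ring. An \'etale morphism of adic spaces is tame if all its residue field extensions
are. The tame morphisms to~$\cX$, with the surjective families of tame morphisms as
coverings, form the \emph{tame site}~$\cX_t$. We need two facts about \'etale
morphisms to $\Spa(A,A^+)$ with~$A$ noetherian. They are open, and their source is
covered by open subspaces $\Spa(B,B^+)$ with~$B$ \'etale over~$A$ and~$B^+$ the
integral closure of a finitely generated $A^+$-algebra (\cite{Hu96},
Proposition~1.7.8 and Corollary~1.7.3).

We also use the continuity of cohomology (\cite{Stacks}, Tag~0A37). Let~$Z$ be a
cofiltered limit of spectral spaces~$Z_i$ along spectral maps, and let~$\mathcal F$
be the colimit of the pullbacks of a compatible system of abelian
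sheaves~$\mathcal F_i$. Then $H^q(Z,\mathcal F)=\colim H^q(Z_i,\mathcal F_i)$.

\begin{lemma}\label{stalks}
\leavevmode
\begin{enumerate}
 \item[\rm(i)] $H^q(B,R)$ commutes with filtered colimits of pairs $(B,R)$.
 \item[\rm(ii)] If $\pi:\Spa(B',R')\to\Spa(B,R)$ comes from a homomorphism of pairs,
 then
 \[
  (R^q\pi_*\cO^+)_x=H^q(B'\otimes_B\cO_x,\;R'\otimes_R\cO_x^+).
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Spa$ turns filtered colimits into limits of topological spaces, and
preimages of rational subsets are rational. The description of the stalks shows
that~$\cO^+$ on the limit is the colimit of the pullbacks. So (i) follows from
continuity. The preimage under~$\pi$ of a rational neighborhood~$U$ of~$x$ is
$\Spa(B'\otimes_B\cO(U),R'\otimes_R\cO^+(U))$. Hence (i) implies (ii).
\end{proof}

\begin{lemma}\label{finite}
Let~$V$ be a valuation ring of a field~$K$, let $L|K$ be finite, and let
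$V\subseteq D\subseteq L$ be a subring. Then $H^q(L,D)=0$ for $q>0$.
\end{lemma}

\begin{proof}
We may assume that~$D$ is integrally closed in~$L$. Then it contains the integral
closure of~$V$, so its local rings are valuation rings of~$L$ (\cite{Gil92},
Theorems~22.3 and~26.1). The map $\p\mapsto D_\p$ is a continuous inverse of the
center map. It identifies the affine scheme $\Spec D$ with $(\Spa(L,D),\cO^+)$.
\end{proof}

\section{The line over a valuation ring}\label{line}

\begin{proposition}\label{key}
Let~$V$ be a valuation ring of a field~$K$ and let $L=K(z)$ be the rational function
field. Then
\[
 H^q(L,V)=H^q(L,V[z])=0\qquad\text{for all } q>0.
\]
\end{proposition}

\begin{proof}
By a \emph{model} we mean an integral closed subscheme~$Y$ of some $\P^r_V$ with
function field~$L$ on which~$z$ defines a morphism to~$\P^1_V$. The models form a
cofiltered system, and as in Zariski's classical theorem its limit is
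$(\Spa(L,V),\cO^+)$. Indeed, every $f\in L$ defines a morphism to~$\P^1_V$ on some
model. So the union of the local rings along a compatible system of points is a
valuation ring, and $\{|f|\le1\}$ is the preimage of the open subset
$f^{-1}(\A^1_V)$. In particular, $\Spa(L,V[z])$ is the preimage of $z^{-1}(\A^1_V)$.

The map from $\Spa(L,V)$ to a model~$Y$ factors through the normalization~$N$
of~$Y$. By continuity it suffices to show that the structure sheaves of~$N$ and of
$N^0=z^{-1}(\A^1_V)\subseteq N$ have no higher cohomology. Let~$\m$ be the maximal
ideal of~$V$.

\smallskip\noindent
\emph{Step 1: $N$ is the union of two affine opens.}
The graded pieces of the homogeneous coordinate ring of~$Y$ are finitely generated
and torsion free over~$V$, hence free. So the closed fiber of~$Y$ has the same
Hilbert polynomial as the generic fiber and is one-dimensional. Choose two forms of
the same positive degree without common zero on the closed fiber, and lift them
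to~$V$. As~$Y$ is proper, the lifts have no common zero on~$Y$. Their quotient~$u$
is a morphism $Y\to\P^1_V$ which is affine and proper, hence finite. Therefore
\[
 N=\Spec B\cup\Spec B',\qquad \Spec B\cap\Spec B'=\Spec B'',
\]
where $B$, $B'$, $B''$ are the integral closures of $V[u]$, $V[u^{-1}]$,
$V[u,u^{-1}]$ in~$L$.

Thus quasi-coherent sheaves on~$N$ have no cohomology in degrees $\ge2$, and~$H^1$
is right exact on them. The inclusion $j:N^0\to N$ is a base change of
$\A^1_V\to\P^1_V$. Hence it is affine, and $j_*\cO_{N^0}$ is generated by the global
sections $1,z,z^2,\dots$. It therefore only remains to prove $H^1(N,\cO_N)=0$, that
is,
\[
 B''=B+B'.
\]

\smallskip\noindent
\emph{Step 2: The global functions on the reduced closed fiber of~$N$ form a field.}
The scheme~$N$ is a cofiltered limit of integral schemes~$Y'$ that are finite and
birational over~$Y$ (\cite{Stacks}, Tag~0817). Each~$Y'$ is proper over~$V$, and
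$\Gamma(Y',\cO)=V$ because~$V$ is integrally closed in~$L$. By Zariski's
connectedness theorem, which holds over any base ring (\cite{Stacks}, Tag~03H2),
these two properties imply that the closed fiber of~$Y'$ is connected. So the claim
holds for each~$Y'$, and it passes to the limit.

\smallskip\noindent
\emph{Step 3: The maximum principle.}
Equip $K(u)$ with the Gauss valuation $|\sum a_iu^i|=\max|a_i|$. It has finitely
many extensions to~$L$, with values in the divisible hull of $|K^\times|$. Let
$\|\cdot\|$ be their maximum. Writing $B_K=B\otimes_VK$, we have
\begin{equation}\label{norm}
 B=\{b\in B_K\mid \|b\|\le1\},
\end{equation}
and likewise for~$B'$ and~$B''$. Indeed, the minimal polynomial of $b\in B_K$ over
$K(u)$ has coefficients in $K[u]$. The condition $\|b\|\le1$ says that~$b$ is
integral over the Gauss valuation ring, which means that these coefficients lie in
$V[u]$.

Let $h\in B''$. The generic fiber of~$N$ is the normal projective curve with
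function field $K(z)$, namely~$\P^1_K$. Since $H^1(\P^1_K,\cO)=0$, we can write
\[
 h=f-g,\qquad f\in B_K,\quad g\in B'_K.
\]
Choose a $K$-rational point~$P$ of the generic fiber. By the symmetry between~$u$
and~$u^{-1}$ we may assume $u(P)\in V$. Then evaluation at~$P$ maps~$B$ to~$V$ and
defines a section of~$N$ over~$V$. Subtracting a constant from both~$f$ and~$g$, we
arrange that $f(P)=0$.

We claim that $\|f\|\le1$. Then also $\|g\|\le1$, and (\ref{norm}) gives
$h\in B+B'$. Suppose instead that $\rho=\|f\|>1$. As $\|h\|\le1$, we have
$\|g\|=\rho$. Choose $n\ge1$ and $a\in\m$ with $|a|=\rho^{-n}$, and put
\[
 F=af^n,\qquad G=ag^n.
\]
Then $\|F\|=\|G\|=1$, so $F\in B$ and $G\in B'$. From
$F-G=ah(f^{n-1}+\dots+g^{n-1})$ we get $\|F-G\|\le\rho^{-1}$, and thus
$(F-G)^n\in aB''$ by~(\ref{norm}). Hence~$F$ and~$G$ glue to a function on the
reduced closed fiber of~$N$. This function vanishes at the specialization of~$P$, so
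it is zero by Step~2. Therefore a power of~$F$ lies in~$\m B$, which contradicts
$\|F\|=1$.
\end{proof}

\section{Acyclicity of regular local rings}\label{regular}

\begin{definition}
A domain~$R$ is \emph{acyclic} if it is normal and $H^q(\Frac R,R)=0$ for all $q>0$.
\end{definition}

Valuation rings are acyclic by Lemma~\ref{finite}. We call an algebra
\emph{essentially \'etale} if it is a localization of an \'etale algebra.

\begin{lemma}\label{basechange}
Let $R\subseteq R'$ be normal domains with fraction fields $K\subseteq K'$. Suppose
that $R'=R[z]$ or that~$R'$ is essentially \'etale over~$R$. Then
\[
 H^q(K',R')\cong H^q(K,R)\otimes_RR'.
\]
Hence~$R'$ is acyclic if~$R$ is, and the converse holds if $R\to R'$ is faithfully
flat.
\end{lemma}

\begin{proof}
Consider $\pi:\Spa(K',R')\to\Spa(K,R)$. By Lemma~\ref{stalks}, the stalk of
$R^q\pi_*\cO^+$ at a valuation ring~$V$ is $H^q(K',V\otimes_RR')$. By flatness,
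$V\otimes_RR'$ is a subring of~$K'$. It is a polynomial ring or essentially \'etale
over~$V$. So it is normal, and it is acyclic by Proposition~\ref{key} or
Lemma~\ref{finite}. Therefore $R\pi_*\cO^+=\cO^+\otimes_RR'$. The flat
$R$-module~$R'$ is a filtered colimit of finite free modules, so tensoring with it
commutes with cohomology on a spectral space.
\end{proof}

Let $(A,\m)$ be a normal local domain and~$V$ a valuation ring of its residue
field~$k$. We write~$A^+$ for the preimage of~$V$ in~$A$. This is a normal local
domain which contains~$\m$, and $A=(A^+)_\m$. Its maximal ideal is denoted
by~$\m^+$. We allow $V=k$, in which case $A^+=A$.

\begin{lemma}\label{plus}
Let $A\to A'$ be local and essentially \'etale with trivial residue field extension.
Then $A^+\to A'^+$ is local and essentially \'etale. In particular, $A^+$ is acyclic
if and only if~$A'^+$ is.
\end{lemma}

\begin{proof}
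By the local structure of \'etale algebras (\cite{Stacks}, Tag~00UE) and a
translation of the variable, $A'=(A[y]/P)_{(\m,y)}$ with $P(0)\in\m$ and
$P'(0)\in A^\times$. Replacing $P(y)$ by $P(ay)/(aP'(0))$ for a sufficiently
divisible $a\in A^+\setminus\m$, we may assume that
\[
 P=c+yQ(y),\qquad c\in\m,\quad Q\in A^+[y],\quad Q(0)=1.
\]
The local ring $C=(A^+[y]/P)_{(\m^+,y)}$ is essentially \'etale over~$A^+$, hence a
normal domain. Its localization at $(\m,y)$ is~$A'$ and its image in~$k$ is~$V$, so
$C\subseteq A'^+$.

Conversely, $y=-c/Q(y)$ and $Ac\subseteq\m$ show that $yA[y]\subseteq\m C$
inside~$A'$. Every element of~$A'^+$ has the form $f(y)/g(y)$ with $f,g\in A[y]$,
$f(0)\in A^+$ and $g(0)=1$. Here $f(y)\in C$ and
$g(y)\in1+\m C\subseteq C^\times$. Thus $C=A'^+$. The last assertion follows from
Lemma~\ref{basechange}.
\end{proof}

Let~$B$ be a domain with fraction field~$K$, let $R\subseteq B$ be a subring, and
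consider the inclusion $j:\Spa(K,R)\to\Spa(B,R)$. By Lemma~\ref{stalks}, the stalk
of $R^qj_*\cO^+$ at~$x$ is $H^q(K,\cO_x^+)$. Hence
\begin{equation}\label{generic}
 Rj_*\cO^+=\cO^+\qquad\text{if all stalks $\cO_x^+$ on $\Spa(B,R)$ are acyclic.}
\end{equation}

\begin{theorem}\label{acyclic}
Let~$A$ be a regular local $\F_p$-algebra and~$V$ a valuation ring of its residue
field~$k$. Then~$A^+$ is acyclic. In particular, $A$ is acyclic.
\end{theorem}

\begin{proof}
(a) Suppose that $A=k[z_1,\dots,z_n]_{(z_1,\dots,z_n)}$. Then~$A^+$ is a
localization of the filtered union
\[
 V+(z_1,\dots,z_n)\,k[z_1,\dots,z_n]=\bigcup_{0\ne a\in V}V[z_1/a,\dots,z_n/a].
\]
Polynomial rings over~$V$ are acyclic by Lemma~\ref{basechange} and induction on the
number of variables. So~$A^+$ is acyclic by Lemmas~\ref{stalks}(i)
and~\ref{basechange}.

(b) Suppose that~$A$ is a local ring of a smooth scheme over a perfect field.
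Lifting a separating transcendence basis of~$k$, we find a subfield
$k_1\subseteq A$ over which~$k$ is finite and separable. Let~$A'$ be the
localization of $A\otimes_{k_1}k$ at the kernel of the multiplication map to~$k$. It
is a regular local $k$-algebra essentially of finite type with residue field~$k$. A
regular system of parameters of~$A'$ gives the second of the homomorphisms
\[
 A\longrightarrow A'\longleftarrow k[z_1,\dots,z_n]_{(z_1,\dots,z_n)}.
\]
Both are local and essentially \'etale with trivial residue field extension. We
conclude by~(a) and Lemma~\ref{plus}.

(c) In general we use Popescu's theorem, by which every regular $\F_p$-algebra is a
filtered colimit of smooth $\F_p$-algebras (\cite{Pop86}; \cite{Stacks}, Tag~07GC).
After localizing, $A=\colim A_i$ with~$A_i$ as in~(b) and $A_i\to A$ local.
Let~$A_i^+$ be the preimage of~$A^+$ in~$A_i$. It belongs to the restriction of~$V$
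to the residue field of~$A_i$. Let~$B_i$ be the localization of~$A_i$ at the kernel
of $A_i\to A$. Then
\[
 (\Frac A,A^+)=\colim\,(B_i,A_i^+).
\]
The local rings of~$B_i$ are as in~(b), so (\ref{generic}) applies to
$\Spa(B_i,A_i^+)$. Using~(b) once more, we obtain
\[
 H^q(B_i,A_i^+)=H^q(\Frac A_i,A_i^+)=0\qquad\text{for } q>0.
\]
Now apply Lemma~\ref{stalks}(i).
\end{proof}

We call an adic space~$\cX$ \emph{regular} if it is locally of the form $\Spa(B,R)$,
where~$B$ is a regular $\F_p$-algebra. Its \emph{generic part}~$\cX^\eta$ is the
subspace of points~$x$ for which~$\cO_x$ is a field. Locally it equals $\Spa(K,R)$,
with~$K$ the total ring of fractions of~$B$. Theorem~\ref{acyclic}
and~(\ref{generic}) give the middle isomorphism of~(\ref{chain}):

\begin{corollary}\label{restriction}
If~$\cX$ is regular, the restriction $H^i(\cX,\cO^+)\to H^i(\cX^\eta,\cO^+)$ is an
isomorphism for all~$i$.\qed
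\end{corollary}

A \emph{pro-open} subscheme~$X$ of a noetherian scheme~$T$ is a cofiltered limit of
open subschemes with affine transition maps. Its local rings are local rings of~$T$.
It is noetherian, since locally all its ideals are extended from~$T$.

\begin{corollary}\label{coherent}
Let~$X$ be a dense pro-open subscheme of a regular $\F_p$-scheme~$T$ and put
$\cX=\Spa(X,T)$. The center map induces isomorphisms
$H^i(T,\cO_T)\cong H^i(\cX,\cO^+)$ for all~$i$.
\end{corollary}

\begin{proof}
We may assume that~$T$ is integral, with function field~$K$. Let
$c:\cX^\eta=\Spa(\Spec K,T)\to T$ be the center map. By Lemma~\ref{stalks}(i), the
stalk of $R^qc_*\cO^+$ at $s\in T$ is $H^q(K,\cO_{T,s})$. So $Rc_*\cO^+=\cO_T$ by
Theorem~\ref{acyclic}, and we conclude by Corollary~\ref{restriction}.
\end{proof}

\section{Tame descent}\label{tame}

\begin{lemma}\label{trace}
Let~$V$ be a valuation ring of a field~$K$, let~$L$ be a finite \'etale $K$-algebra,
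and let $D\to L$ be a homomorphism of $V$-algebras. Suppose that some point of
$\Spa(L,D)$ is a tame extension of the valued field $(K,V)$. Denote by~$D_n$ the
integral closure of the image of $D^{\otimes_Vn}$ in $L^{\otimes_Kn}$. Then the
subcomplex
\[
 0\to V=D_0\to D_1\to D_2\to\cdots
\]
of the Amitsur complex $0\to K\to L\to L\otimes_KL\to\cdots$ is exact.
\end{lemma}

\begin{proof}
Let~$E$ be the strict henselization of the valued field at the given point. Its
degree~$m$ over~$K^{\sh}$ is invertible in~$V$. Its valuation ring contains the
image of~$D$ and is integral over~$V^{\sh}$, because~$V^{\sh}$ is henselian. The
base change $V\to V^{\sh}$ is faithfully flat. It is ind-\'etale, so it commutes
with integral closures (\cite{Stacks}, Tag~03GE), and
$K\otimes_VV^{\sh}=K^{\sh}$. After this base change we have a separable extension
$E|K$ of degree~$m$ and a $K$-algebra homomorphism $\varepsilon:L\to E$ such that
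$\varepsilon(D)$ is integral over~$V$.

The $K$-linear form $\lambda=\frac1m\Tr_{E|K}\circ\,\varepsilon$ satisfies
$\lambda(1)=1$. Hence
\[
 h(x_0\otimes\dots\otimes x_n)=\lambda(x_0)\,x_1\otimes\dots\otimes x_n
\]
is a contracting homotopy of the Amitsur complex. Moreover, $mh$ is the sum of the
ring homomorphisms
\[
 \tau\varepsilon\otimes\id:L\otimes_KL^{\otimes n}\longrightarrow
 \bar K\otimes_KL^{\otimes n},
\]
where~$\tau$ runs through the $K$-embeddings of~$E$ into an algebraic
closure~$\bar K$. Each of them maps $D^{\otimes(n+1)}$, and therefore~$D_{n+1}$, to
elements that are integral over $D^{\otimes n}$. Thus $h(D_{n+1})\subseteq D_n$.
\end{proof}

\begin{proposition}\label{comparison}
Let~$\cX$ be a regular adic space. Then $\cY\mapsto\cO^+(\cY)$ is a sheaf
on~$\cX_t$, and the natural map $H^i(\cX,\cO^+)\to H^i(\cX_t,\cO^+)$ is an
isomorphism for all~$i$.
\end{proposition}

\begin{proof}
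In view of the Leray spectral sequence for $\cX_t\to\cX$, it suffices to treat
$\cX=\Spa(A,A^+)$ with~$A$ regular. Let $\mathcal B\subseteq\cX_t$ be the full
subcategory of objects $\Spa(B,B^+)$ of the form described in
Section~\ref{background}. These are regular, and~$\mathcal B$ is closed under fiber
products and finite disjoint unions. Since \'etale morphisms are open, every
covering of $\cY\in\mathcal B$ is refined by a covering that consists of a single
morphism $\cU\to\cY$ in~$\mathcal B$.

Let $\cU_\bullet$ be the \v Cech nerve of such a covering. We claim that
\begin{equation}\label{descent}
 R\Gamma(\cY,\cO^+)\overset{\sim}{\longrightarrow}\Tot R\Gamma(\cU_\bullet,\cO^+).
\end{equation}
By Corollary~\ref{restriction} we may replace all spaces by their generic parts.
Denote the projections by $\pi_n:\cU_n^\eta\to\cY^\eta$, and write
$\cY=\Spa(B,B^+)$ and $\cU=\Spa(C,C^+)$. At a point $(K,V)$ of~$\cY^\eta$ put
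$L=C\otimes_BK$ and $D=C^+\otimes_{B^+}V$. By Lemma~\ref{stalks}, the stalk of
$R^q\pi_{n*}\cO^+$ at this point is $H^q(L^{\otimes(n+1)},D^{\otimes(n+1)})$. For
$q>0$ it vanishes by Lemma~\ref{finite}, applied to each factor of
$L^{\otimes(n+1)}$. For $q=0$ it is the ring~$D_{n+1}$ of Lemma~\ref{trace}. That
lemma applies because $\cU\to\cY$ is tame and surjective. So
$\cO^+\to\pi_{\bullet*}\cO^+$ is a resolution, and (\ref{descent}) follows. In
degree zero, (\ref{descent}) and the sheaf property for open coverings show
that~$\cO^+$ is a tame sheaf.

The rest is formal. Let $\mathcal C(\cY)$ be the cone of
$R\Gamma(\cY,\cO^+)\to R\Gamma(\cY_t,\cO^+)$, made functorial in~$\cY$ by means of
Godement resolutions and an injective resolution on~$\cX_t$. The two complexes have
the same~$H^0$, and their classes of positive degree vanish on suitable coverings.
Hence $H^q\mathcal C=0$ for $q<0$, and every class in any $H^q\mathcal C(\cY)$
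vanishes on some covering $\cU\to\cY$ in~$\mathcal B$. Both complexes satisfy
descent along $\cU\to\cY$, the first one by~(\ref{descent}). So there is a spectral
sequence
\[
 E_1^{a,b}=H^b\mathcal C(\cU_a)\Longrightarrow H^{a+b}\mathcal C(\cY).
\]
If $H^b\mathcal C=0$ on~$\mathcal B$ for all $b<q$, it shows that
$H^q\mathcal C(\cY)\to H^q\mathcal C(\cU)$ is injective for every such covering,
whence $H^q\mathcal C(\cY)=0$. By induction, $\mathcal C(\cY)$ is exact for all
$\cY\in\mathcal B$.
\end{proof}

\section{Constant coefficients}\label{constant}

Let~$\cX$ be a regular adic space and $\wp(y)=y^p-y$. The sequence
\begin{equation}\label{AS}
 0\to\Z/p\Z\longrightarrow\cO^+\overset{\wp}{\longrightarrow}\cO^+\to0
\end{equation}
is exact on~$\cX_t$. Only surjectivity needs an argument. For a section~$a$
of~$\cO^+$, the equation $\wp(y)=a$ defines a finite \'etale covering on which~$y$
is a section of~$\cO^+$. By Hensel's lemma the equation splits over the strict
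henselization of the valuation ring at every point, so the covering is tame.

A \emph{compactification} of an $S$-scheme~$X$ is a proper $S$-scheme that
contains~$X$ as a dense pro-open subscheme. As in \cite{Hub21}, $X$ is
\emph{essentially of finite type} if it is pro-open in an $S$-scheme of finite type.
Resolution of singularities over~$S$ provides, for each reduced $S$-scheme~$T$ of
finite type, a proper birational morphism from a regular scheme to~$T$ which is an
isomorphism over the regular locus.

\begin{corollary}[Purity]\label{purity}
Let~$S$ be a noetherian $\F_p$-scheme and~$X$ a regular $S$-scheme.
\begin{enumerate}
 \item[\rm(i)] For every regular compactification~$\bar X$ of~$X$ and all $i\ge0$
 there is a natural isomorphism
 \[
  H^i(\bar X_{\et},\Z/p\Z)\cong H^i(\Spa(X,S)_t,\Z/p\Z).
 \]
 \item[\rm(ii)] For every dense pro-open subscheme $U\subseteq X$ and all $i\ge0$,
 restriction is an isomorphism
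 \[
  H^i(\Spa(X,S)_t,\Z/p\Z)\cong H^i(\Spa(U,S)_t,\Z/p\Z).
 \]
 \item[\rm(iii)] Suppose that~$S$ is excellent, that resolution of singularities
 holds over~$S$, and that~$X$ is separated and essentially of finite type over~$S$.
 Then~$X$ has a regular compactification.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The morphism $\Spa(X,\bar X)\to\cX=\Spa(X,S)$ is a local isomorphism
because~$\bar X$ is of finite type over~$S$. It is bijective by the valuative
criterion of properness. So we may identify the two spaces.

Let $T\to\bar X$ be \'etale and consider a point of~$\cX$ with valuation ring~$V$.
The points of $\Spa(X\times_{\bar X}T,T)$ above it correspond to the points in the
closed fiber of $T\times_{\bar X}\Spec V$. The local rings at these points are
valuation rings with the same strict henselization as~$V$. Hence the functor
$T\mapsto\Spa(X\times_{\bar X}T,T)$ takes values in~$\cX_t$ and preserves coverings.
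It also preserves finite limits. We obtain a morphism of ringed sites
$(\cX_t,\cO^+)\to(\bar X_{\et},\cO)$ over the center map, and a commutative square
\[
 \begin{tikzcd}
  H^i(\bar X,\cO)\ar[r]\ar[d] & H^i(\cX,\cO^+)\ar[d]\\
  H^i(\bar X_{\et},\cO)\ar[r] & H^i(\cX_t,\cO^+).
 \end{tikzcd}
\]
The left arrow is an isomorphism since~$\cO$ is quasi-coherent, the upper one by
Corollary~\ref{coherent}, and the right one by Proposition~\ref{comparison}. Hence
so is the lower one. The five lemma, applied to the cohomology sequences
of~(\ref{AS}) and of the Artin-Schreier sequence on~$\bar X_{\et}$, gives the
assertion.

(ii) The two adic spaces are regular and have the same generic part. By
Corollary~\ref{restriction} and Proposition~\ref{comparison}, restriction is an
isomorphism on the tame cohomology of~$\cO^+$. Now use~(\ref{AS}).

(iii) Write $X=\lim T_\alpha$ with~$T_\alpha$ open in an $S$-scheme~$T$ of finite
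type. The regular locus of~$T$ is open by excellence. Let~$W$ be the union of those
of its components that meet~$X$. Then~$X$ is a dense subset of~$W$. For
large~$\alpha$ we have $T_\alpha\subseteq W$ by compactness of the constructible
topology, and~$T_\alpha$ is separated over~$S$ because~$X$ is (\cite{TT90},
Proposition~C.7). By Nagata's theorem \cite{Con07}, such a~$T_\alpha$ is a dense
open subscheme of a reduced proper $S$-scheme. A resolution of the latter is a
regular compactification of~$X$.
\end{proof}

\begin{corollary}[Homotopy invariance]\label{homotopy}
Let~$S$ be a noetherian $\F_p$-scheme and~$X$ a regular $S$-scheme. For all $i\ge0$
the projection induces an isomorphism
\[
 H^i(\Spa(X,S)_t,\Z/p\Z)\cong H^i(\Spa(\A^1_X,S)_t,\Z/p\Z).
\]
\end{corollary}

\begin{proof}
We may assume that~$X$ is integral, with function field~$K$. On generic parts the
projection is $\pi:\Spa(\Spec K(z),S)\to\Spa(\Spec K,S)$. By Lemma~\ref{stalks}, the
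stalk of $R^q\pi_*\cO^+$ at a valuation ring~$V$ is $H^q(K(z),V)$. This equals~$V$
for $q=0$ and vanishes for $q>0$ by Proposition~\ref{key}. So $R\pi_*\cO^+=\cO^+$,
and we conclude by Corollary~\ref{restriction}, Proposition~\ref{comparison}
and~(\ref{AS}).
\end{proof}

\end{document}
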